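\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\title{Supremum of a Gaussian process over a random time:\\
necessary and sufficient conditions for the endpoint asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a continuous centered Gaussian process with stationary increments, and let $T\ge0$ be independent of $X$. We study when $\pr(\sup_{[0,T]}X>u)\sim\pr(X(T)>u)$ as $u\to\infty$. With no further assumption on $X$, this holds for every $T$ with a rapidly varying tail if and only if $\Cov(X(s),X(t))/\Var X(s)\to\infty$ as $t\to\infty$ and $s/t\to0$. For a given $T$ in the Gumbel max-domain of attraction, we find a necessary and sufficient condition valid for every $X$. We also prove a conjecture of Arendarczyk and D\k{e}bicki on lighter-than-Weibullian times, with a sharp threshold, and obtain exact asymptotics for arbitrary unbounded $T$ when the variance is regular enough.
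\end{abstract}

\section{Introduction}

Let $\{X(t):t\ge0\}$ be a centered Gaussian process with stationary increments and variance function $\sigma^2(t)$, and let $T\ge0$ be a random variable independent of $X$. The probability
\[
p(u)=\pr\Bigl(\sup_{s\in[0,T]}X(s)>u\Bigr)
\]
appears in the analysis of hybrid fluid queues \cite{ZBD} and of time-changed Gaussian processes \cite{Are,AD}. Its simplest possible behavior is
\begin{equation}\label{E}
p(u)=\pr\bigl(X(T)>u\bigr)(1+o(1))\qquad\text{as }u\to\infty .
\end{equation}

For deterministic $T$, Berman \cite{Ber} proved \eqref{E} when $\sigma^2$ is convex and $\sigma^2(s)=o(s)$ at $0$, and Talagrand \cite{Tal} gave a necessary and sufficient condition for a general Gaussian process on a fixed index set. For random $T$, Arendarczyk and D\k{e}bicki \cite[Theorem 3.1]{AD} proved \eqref{E} when $T$ has a Weibullian tail and $\sigma^2$ is smooth, convex, regularly varying with index $\alpha_\infty\in(1,2)$ and bounded by a multiple of $t^{\alpha_\infty}$. D\k{e}bicki, Farkas and Hashorva \cite[Theorem 3.2]{DFH} extended this to $\log\pr(T>t)\sim-\beta t^\alpha$ and to $\alpha_\infty=2$, keeping the other assumptions. To our knowledge, theirs is the most general result on \eqref{E} for random $T$. If $T$ has a regularly varying tail, the asymptotics has a different form \cite{DZB}. Remark 3.1 of \cite{AD} asks which other laws of $T$ lead to \eqref{E}, and conjectures that lighter-than-Weibullian ones do.

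In this paper we replace these sufficient conditions by necessary and sufficient ones. Theorem \ref{th.main} characterizes, among all continuous Gaussian processes with stationary increments, those for which \eqref{E} holds for every $T$ with a rapidly varying tail. For such a process, under a non-degeneracy condition that holds when $\alpha_\infty<2$, it also identifies all unbounded $T$ that satisfy \eqref{E}. The conjecture follows (Corollary \ref{cor.conj}). Theorem \ref{th.gumbel} decides \eqref{E} for an arbitrary process and a given $T$ in the Gumbel max-domain of attraction.

In Section \ref{s.rv} we turn to regularly varying variance functions of any positive index. There the criterion becomes explicit for Weibullian $T$, and we find the asymptotics of $p(u)$ also in cases where \eqref{E} fails.

The proofs, collected in Section \ref{s.proofs}, use no double sums. They rest on Gaussian isoperimetry and on a bound for the second differences of $\sigma^2$, which takes the place of smoothness and convexity.

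\section{Notation and preliminary results}

Throughout, $X$ is a centered Gaussian process with stationary increments, continuous sample paths and $X(0)=0$, which is not identically zero. We put
\[
M(t)=\sup_{s\in[0,t]}X(s),\quad m(t)=\E M(t),\quad \bs(t)=\max_{s\in[0,t]}\sigma(s),\quad \Delta_t(s)=\sigma^2(t)-\sigma^2(t-s).
\]
For comparison, the assumptions of \cite{AD} are:
\begin{itemize}
\item[(A1)] $\sigma^2$ is convex and belongs to $C^1([0,\infty))$;
\item[(A2)] $\sigma^2$ is regularly varying at $\infty$ with index $\alpha_\infty\in(1,2)$;
\item[(A3)] $\sigma^2(t)\le Dt^{\alpha_\infty}$ for some $D$ and all $t\ge0$.
\end{itemize}
None of them is in force unless stated. Our central condition is:
\begin{itemize}
\item[(C)] for every $K>0$ there are $\eps>0$ and $t_0$ such that $\Cov(X(s),X(t))\ge K\sigma^2(s)$ whenever $t\ge t_0$ and $0\le s\le\eps t$.
\end{itemize}
Since $2\Cov(X(s),X(t))=\sigma^2(s)+\Delta_t(s)$, condition (C) says that for every $\eta>0$ there are $\eps\in(0,1/2]$ and $t_0$ with
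\begin{equation}\label{C}
\sigma^2(s)\le\eta\,\Delta_t(s)\qquad\text{for }t\ge t_0,\ 0\le s\le\eps t .
\end{equation}

The random variable $T\ge0$ is always independent of $X$, with $\pr(T>0)>0$ and tail $\bar F(t)=\pr(T>t)$. It is \emph{unbounded} if $\bar F>0$ everywhere. A positive tail is \emph{rapidly varying} if $\bar F(\lambda t)=o(\bar F(t))$ for every $\lambda>1$. We call $T$ \emph{Weibullian with exponent} $\alpha>0$ if $\bar F(t)\sim Ct^\gamma e^{-\beta t^\alpha}$ with $C,\beta>0$ and $\gamma\in\mathbb R$. We write
\[
\pr_u=\pr(\,\cdot\mid M(T)>u).
\]
By $B_H$ we denote fractional Brownian motion with variance $t^{2H}$, and by $\N$ a standard normal variable with density $\varphi$, distribution function $\Phi$ and tail $\Psi$. Since $z\le\varphi(z)/\Psi(z)\le z+1$ for $z\ge0$,
\begin{equation}\label{mills}
\frac{z^2-y^2}2\le\log\frac{\Psi(y)}{\Psi(z)}\le\frac{z^2-y^2}2+z-y,\qquad 0\le y\le z .
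\end{equation}

Let $Z$ be the supremum of a continuous centered Gaussian process on a compact interval, with maximal variance $\varsigma^2>0$. We use four classical facts:
\begin{itemize}
\item $\pr(Z>\operatorname{med}Z+\varsigma y)\le\Psi(y)$ for $y\ge0$ \cite{Bor};
\item $\operatorname{med}Z\le\E Z$ \cite{Kwa};
\item $\Var Z\le\varsigma^2$ \cite[Theorem 5.8]{BLM};
\item $y\mapsto\Phi^{-1}(\pr(Z\le y))$ is concave \cite{Ehr}.
\end{itemize}
The uniform convergence theorem, Potter's bounds and Karamata's theorem are used as in \cite[Section 1.5]{BGT}. The next lemma collects the regularity that stationarity of increments provides by itself.

\begin{lemma}\label{l.basic}
\begin{itemize}
\item[(i)] The functions $\sigma,\bs,m$ are subadditive, $\bs\le\sqrt{2\pi}\,m$, and $m(\delta)\le m(\delta/j)+2j\bs(\delta)$ for every integer $j\ge1$.
\item[(ii)] For $0\le s\le t$,
\begin{equation}\label{zyg}
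|\sigma^2(t+s)+\sigma^2(t-s)-2\sigma^2(t)|\le2\sigma^2(s).
\end{equation}
On an interval of length $\delta$, the function $\sigma^2$ differs from its chord by at most $2\bs^2(\delta)$.
\item[(iii)] If $I$ is a compact interval of length $\delta>0$ and $u\ge m(\delta)$, then
\[
\pr\Bigl(\sup_IX>u\Bigr)\le\Psi\Bigl(\frac{u-m(\delta)}{\max_I\sigma}\Bigr).
\]
\item[(iv)] $m(\delta)\le\sum_{i\ge0}\sqrt{2(i+1)}\,\sigma(2^{-i}\delta)$.
\end{itemize}
\end{lemma}

We prove Lemma \ref{l.basic} in Section \ref{s.basic}.

\section{Main results}

We first fix the process and let the time vary.

\begin{theorem}\label{th.main}
\begin{itemize}
\item[(i)] Relation \eqref{E} holds for every $T$ with a rapidly varying tail if and only if $X$ satisfies \textup{(C)}.
\item[(ii)] Let \textup{(C)} hold and let $T$ be unbounded. Each of the following implies \eqref{E}:
\begin{itemize}
\item[(a)] $X(T)$ has a rapidly varying tail;
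\item[(b)] $\bar F(\lambda t)=o(\bar F(t))$ for some $\lambda>1$;
\item[(c)] $\E\exp(c\sigma^2(T))<\infty$ for some $c>0$.
\end{itemize}
\item[(iii)] Let \textup{(C)} hold, let $\limsup_{t\to\infty}\sigma(2t)/\sigma(t)<2$, and let $T$ be unbounded. Then \eqref{E} holds if and only if $X(T)$ has a rapidly varying tail.
\end{itemize}
\end{theorem}

The proof is in Section \ref{s.main}. The additional assumption in (iii) follows from (A2). It cannot be dropped, since $X(t)=t\N$ satisfies \eqref{E} for every $T$. Condition (C) is easy to check in the usual models.

\begin{proposition}\label{p.C}
Let $\sigma^2$ be regularly varying at $\infty$ with index $\alpha_\infty\in(1,2]$. If $\sigma^2$ is convex, or if $\int_0^1\sigma^2(s)s^{-2}\,ds<\infty$, then \textup{(C)} holds.
\end{proposition}

\begin{remark}
Case (b) contains all times considered in \cite{AD,DFH}. Hence in the theorems of those papers one may delete either (A1) or (A3). For instance, Proposition \ref{p.C} covers $\sigma^2(t)=t^{3/2}+1-\cos t$, which is not convex, and $\sigma^2(t)=t^{3/2}+t$, which violates (A3).
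\end{remark}

Next we settle the conjecture of \cite[Remark 3.1]{AD}.

\begin{corollary}\label{cor.conj}
Assume \textup{(A1)--(A3)}. Then \eqref{E} holds for every $T$, bounded or not, such that $\E\exp(c\sigma^2(T))<\infty$ for some $c>0$. On the other hand, for every non-decreasing $\phi\ge0$ with $\phi(t)=o(\sigma^2(t))$ as $t\to\infty$, there is a $T$ with $\bar F\le e^{-\phi}$ for which \eqref{E} fails.
\end{corollary}

Thus \eqref{E} holds whenever $\bar F(t)=O(\exp(-ct^{\alpha_\infty}))$, and in particular for every tail lighter than all Weibullian tails. A bound $\bar F(t)\le\exp(-t^\alpha)$ with $\alpha<\alpha_\infty$ is not enough. Proposition \ref{p.C} and Corollary \ref{cor.conj} are proved in Section \ref{s.conj}.

We now fix the time and allow any process. An unbounded $T$ is in the \emph{Gumbel max-domain of attraction} if, for some positive continuous function $a$,
\begin{equation}\label{gumbel}
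\lim_{t\to\infty}\frac{\bar F(t+ya(t))}{\bar F(t)}=e^{-y},\qquad y\in\mathbb R .
\end{equation}
This class includes Weibullian, lognormal and doubly exponential tails.

\begin{theorem}\label{th.gumbel}
Let $T$ be unbounded and satisfy \eqref{gumbel}. For any $X$, relation \eqref{E} holds if and only if
\begin{equation}\label{crit}
\frac{u\,m(a(T))}{\sigma^2(T)}\to0\qquad\text{in $\pr_u$-probability as }u\to\infty .
\end{equation}
\end{theorem}

Here the ratio is $\infty$ if $\sigma(T)=0$. We prove Theorem \ref{th.gumbel} in Section \ref{s.gumbel}.

\section{The case of regularly varying variance}\label{s.rv}

For a Weibullian time, \eqref{crit} reduces to a deterministic condition.

\begin{corollary}\label{cor.weib}
Let $\sigma^2$ be regularly varying at $\infty$ with index $\alpha_\infty\in(0,2]$, and let $T$ be Weibullian with exponent $\alpha$. Then \eqref{E} holds if and only if
\begin{equation}\label{weib}
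\lim_{t\to\infty}\frac{t^{\alpha/2}\,m(t^{1-\alpha})}{\sigma(t)}=0 .
\end{equation}
\end{corollary}

\begin{example}
Let $\alpha\le1$. Then $m(t^{1-\alpha})$ is of the order of $\sigma(t^{1-\alpha})$, by Lemmas \ref{l.basic}(i) and \ref{l.rv}. So \eqref{E} holds if $\alpha_\infty>1$, whatever the local behavior of $X$, and it fails if $\alpha_\infty<1$.

Let $\alpha>1$, and let $\sigma^2$ be regularly varying at $0$ with index $\alpha_0>0$. Then $m$ is of the order of $\sigma$ near $0$, by Lemma \ref{l.basic}(i),(iv). So \eqref{E} holds if $\alpha+(1-\alpha)\alpha_0<\alpha_\infty$, and it fails under the reverse strict inequality.

For the integrated Ornstein--Uhlenbeck process, \eqref{E} holds exactly when $\alpha>1$. For an independent sum $B_{H_1}+B_{H_2}$ with $H_1<1/2<H_2$, it holds exactly when $\alpha<2(H_2-H_1)/(1-2H_1)$. A lighter tail can therefore create \eqref{E} or destroy it.
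\end{example}

The last theorem makes no assumption on the tail of $T$ beyond unboundedness. Put $S_H=\sup_{s\in[0,1]}B_H(s)$, taken independent of $T$, and $\Psi_H(y)=\pr(S_H>y)$. For $\theta,c>0$ define
\[
\cP(\theta,c)=\E\sup_{s\ge0}\exp\Bigl(\theta X(s)-\tfrac12\theta^2\sigma^2(s)-cs\Bigr).
\]
This is a generalized Piterbarg constant; compare \cite{DHL}.

\begin{theorem}\label{th.all}
Let $\sigma^2$ be regularly varying at $\infty$ with index $2H\in(0,2)$, and let $T$ be unbounded.
\begin{itemize}
\item[(i)] If \textup{(C)} holds, then $p(u)\sim\pr(\sigma(T)S_H>u)$.
\item[(ii)] Suppose that $\sigma^2$ is ultimately $C^1$ and $t(\sigma^2)'(t)/\sigma^2(t)\to2H$. There are a constant $b$ and a function $K(u)\to\infty$, depending only on $X$, such that, with $\xi=u/\sigma(T)$,
\[
p(u)\sim\E\bigl[\Psi_H(\xi);\,\xi\le K(u)\bigr]
+\E\Bigl[\cP\Bigl(\frac u{\sigma^2(T)},\frac{H\xi^2}T\Bigr)\Psi(\xi);\,\xi>K(u),\,T\ge b\Bigr].
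\]
\end{itemize}
\end{theorem}

Part (i) is a single formula for light and heavy tails. If $\bar F$ is regularly varying with index $-\lambda<0$, Breiman's lemma turns it into $\E[S_H^{\lambda/H}]\,\pr(\sigma(T)>u)$, which is the form found in \cite{DZB}. Part (ii) covers all $H\in(0,1)$ and assumes nothing about $\sigma$ near $0$. The two results of this section are proved in Sections \ref{s.weib} and \ref{s.all}.

\begin{remark}
We do not have one explicit criterion for all pairs $(X,T)$. Apart from the case covered by Theorem \ref{th.all}(ii), our results do not decide \eqref{E} when $X$ violates (C) and $T$ lies outside the Gumbel domain. Bounded $T$ is treated only in Corollary \ref{cor.conj}.
\end{remark}

\section{Proofs}\label{s.proofs}

For a level $u>0$ and a time $t$ we abbreviate
\[
G(t)=\pr(M(t)>u),\qquad g(t)=\pr(X(t)>u),\qquad x=\frac u{\sigma(t)},\qquad\theta=\frac u{\sigma^2(t)} .
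\]
Thus $g(t)=\Psi(x)$, $\theta\sigma(t)=x$ and $\theta u=x^2$. The function $G$ is non-decreasing, and $G(t)\ge\Psi(u/\bs(t))\ge g(t)$. Under $\pr_u$, the law of $T$ is $G(t)\pr(T\in dt)/p(u)$. Consequently,
\begin{equation}\label{equiv}
\eqref{E}\text{ holds}\quad\Longleftrightarrow\quad g(T)/G(T)\to1\text{ in $\pr_u$-probability}.
\end{equation}

\subsection{Proof of Lemma \ref{l.basic}}\label{s.basic}

(i) Subadditivity follows from stationarity of increments. For $s\le t$ we have $m(t)\ge\E X(s)^+=\sigma(s)/\sqrt{2\pi}$. Let $M_i=\sup_{r\le\delta/j}(X(i\delta/j+r)-X(i\delta/j))$ for $0\le i<j$. Then
\[
M(\delta)\le\sum_{i<j}|X(i\delta/j)|+m(\delta/j)+\sum_{i<j}|M_i-m(\delta/j)|,
\]
and each summand has expectation at most $\bs(\delta)$.

(ii) The left side of \eqref{zyg} equals $2|\Cov(X(t+s)-X(t),X(s))|$, so \eqref{zyg} is the Cauchy--Schwarz inequality. Let $f$ be $\sigma^2$ minus its chord, let $r$ maximize $|f|$, and let $h$ be the distance from $r$ to the nearer endpoint. One of $f(r\pm h)$ vanishes, so \eqref{zyg} gives $2|f(r)|\le|f(r)|+2\bs^2(\delta)$.

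(iii) We have $\operatorname{med}\sup_IX\le\E\sup_IX=m(\delta)$, and Borell's inequality applies.

(iv) At a dyadic point of $[0,\delta]$, the value of $X$ is a sum of increments over dyadic subintervals, with at most one of each length $2^{-i}\delta$. The expected maximum of $0$ and the $2^i$ increments of that length is at most $\sigma(2^{-i}\delta)\sqrt{2\log(2^i+1)}$. \qed

\subsection{Auxiliary lemmas}

The first lemma locates $T$ under $\pr_u$.

\begin{lemma}\label{l.where}
Let $T$ be unbounded.
\begin{itemize}
\item[(i)] If $\sigma$ does not attain its supremum on $[0,\infty)$, then $G(b)=o(p(u))$ for every $b$. In particular, $T\to\infty$ in $\pr_u$-probability.
\item[(ii)] In case \textup{(b)} of Theorem \ref{th.main}, $u/\bs(T)\to\infty$ in $\pr_u$-probability, for any $X$. The same holds in cases \textup{(a)} and \textup{(c)} if $\sigma$ is ultimately non-decreasing and tends to $\infty$.
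\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $b'$ with $\sigma(b')>\bs(b)$. Lemma \ref{l.basic}(iii) gives $G(b)=o(\Psi(u/\sigma(b')))$, while $p(u)\ge\bar F(b')\Psi(u/\sigma(b'))$.

(ii) It suffices to show that $\pr(\bs(T)>u/K)=o(p(u))$ for each $K$. In case (b) we may assume that $\lambda$ is an integer and that $\bs$ is unbounded. Let $\tau=\sup\{t:\bs(t)\le u/(\lambda K)\}$, so that $\tau\to\infty$. By subadditivity, $\bs(\lambda\tau)\le u/K$. Hence
\[
\pr(\bs(T)>u/K)\le\bar F(\lambda\tau)=o(\bar F(\tau)),\qquad p(u)\ge\Psi(\lambda K)\bar F(\tau).
\]
In the other two cases, $\sigma(t)=\bs(t)$ for large $t$. In case (a),
\[
\Psi(2K)\pr(\sigma(T)>u/K)\le\pr(X(T)>2u)=o(p(u)).
\]
In case (c), $\pr(\sigma(T)>u/K)=O(e^{-cu^2/K^2})$, while $p(u)\ge\bar F(b)\Psi(u/\sigma(b))$ with $\sigma(b)$ as large as we please.
\end{proof}

In Lemmas \ref{l.window} and \ref{l.lower}, the quantities $u,t,s,\delta$ are sequences indexed by $n\to\infty$, and the index is suppressed.

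\begin{lemma}\label{l.window}
If $x\to\infty$, $0\le\delta\le t$ and $\theta m(\delta)\to0$, then eventually
\[
G(t)\le(1+o(1))g(t)+3G(t-\delta).
\]
\end{lemma}

\begin{proof}
Let $\varsigma=\max_{[t-\delta,t]}\sigma$ and $\varsigma_0=\max(\sigma(t-\delta),\sigma(t))$. By Lemma \ref{l.basic}(ii), $\varsigma^2\le\varsigma_0^2+2\bs^2(\delta)$. Put $y=(u-m(\delta))/\varsigma$ and $z=u/\varsigma_0$. Eventually $0\le y\le z$, and
\[
z^2-y^2\le\frac{u^2(\varsigma^2-\varsigma_0^2)}{\varsigma^2\varsigma_0^2}+\frac{2um(\delta)}{\varsigma^2}\le2\theta^2\bs^2(\delta)+2\theta m(\delta)\to0 .
\]
So $\Psi(y)\sim\Psi(z)$ by \eqref{mills}. Finally, $G(t)\le G(t-\delta)+\Psi(y)$ by Lemma \ref{l.basic}(iii), and $\Psi(z)\le g(t)+G(t-\delta)$.
\end{proof}

\begin{lemma}\label{l.upper}
There are $\eta_0>0$ and a function $\omega$ with $\omega(0+)=0$ that have the following property. Let $0<\eta\le\eta_0$, $0<\eps\le1/2$ and $t>0$. Suppose that $\sigma=\bs$ on $[t/2,t]$ and that $\sigma^2(s)\le\eta\Delta_t(s)$ for $0\le s\le\eps t$. Then $G(t)\le(1+\omega(\eta))g(t)$ whenever $x\ge x_0(\eta,\eps)$.
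\end{lemma}

\begin{proof}
Put $s_k=2^{-k}\eps t$ and $D_k=\theta^2\Delta_t(s_k)$. By \eqref{zyg}, $|D_k-2D_{k+1}|\le2\eta D_{k+1}$. For $\eta\le1/4$ this gives
\[
\tfrac32D_{k+1}\le D_k\le3D_{k+1}.
\]
Therefore $\theta^2\sigma^2(s_{k+i})\le\eta(2/3)^iD_k$, and Lemma \ref{l.basic}(iv) yields
\begin{equation}\label{chain}
\theta m(s_k)\le A\sqrt{\eta D_k}
\end{equation}
with an absolute constant $A$. Let $\ell=\lceil1/\eps\rceil$. Since $\sigma^2(t)/\ell^2\le\sigma^2(t/\ell)\le\Delta_t(t/\ell)\le\Delta_t(\eps t)$, we have $x^2/\ell^2\le D_0<x^2$. Also $\theta m(t)\le\ell\theta m(s_0)\le\ell Ax$.

Consider an interval $I$ of length $\delta$ with maximal variance $\sigma^2(t)(1-D/x^2)$, where $0<D<x^2$, and suppose that $\mu:=\theta m(\delta)\le D/8$. By Lemma \ref{l.basic}(iii), $\pr(\sup_IX>u)\le\Psi(y)$, where $y>0$ and
\[
y^2=\frac{(x-\mu/x)^2}{1-D/x^2}\ge(x^2-2\mu)\Bigl(1+\frac D{x^2}\Bigr)\ge x^2+D-4\mu\ge x^2+\frac D2 .
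\]
By \eqref{mills},
\begin{equation}\label{block}
\pr\Bigl(\sup_IX>u\Bigr)\le e^{-D/4}g(t).
\end{equation}

Let $K=\eta^{-1/2}$. Take $x\ge1$ so large that $D_0\ge K$ and $\ell Ax\le D_0/8$. Let $j$ be the last index with $D_j\ge K$, so that $D_j\le3K$. Then \eqref{block} applies to $[0,t-s_0]$ with $D=D_0$. If $\eta_0$ is small, \eqref{chain} shows that it also applies to $[t-s_{k-1},t-s_k]$ with $D=D_k$, for $1\le k\le j$.

On the remaining interval $[t-s_j,t]$ we have $\mu=\theta m(s_j)\le\sqrt3A\eta^{1/4}\le1$. There the probability of exceeding $u$ is at most $\Psi(x-\mu/x)\le e^{2\mu}g(t)$. Adding up,
\[
\frac{G(t)}{g(t)}\le\exp\bigl(2\sqrt3A\eta^{1/4}\bigr)+\sum_{i\ge0}\exp\Bigl(-\tfrac14(3/2)^i\eta^{-1/2}\Bigr)=:1+\omega(\eta).\qedhere
\]
\end{proof}

All our necessary conditions for light tails come from the next lemma.

\begin{lemma}\label{l.lower}
Suppose that $x\to\infty$ and $G(t)\sim g(t)$.
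\begin{itemize}
\item[(i)] If $0\le s\le t$, $\theta\sigma(s)\le1$ and $\theta^2\Delta_t(s)$ is bounded above, then $\theta\sigma(s)\to0$.
\item[(ii)] If $0<\delta\le t$ and $G(t+\delta)=O(G(t))$, then $\theta m(\delta)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with two observations. First, for any sequence $r\ge0$,
\begin{equation}\label{comp}
g(r)=O(g(t))\quad\Longrightarrow\quad\theta^2(\sigma^2(r)-\sigma^2(t))\text{ is bounded above}.
\end{equation}
Indeed, if $y=u/\sigma(r)<x$, then $x^2-y^2$ is bounded by \eqref{mills}, and the quantity in question equals $(x^2-y^2)x^2/y^2$.

Second, for $s\in[0,t]$ put $d(s)=\Cov(X(t)-X(t-s),X(t))=\frac12(\sigma^2(s)+\Delta_t(s))$ and write
\[
X(t-s)-X(t)=Y(s)-\frac{d(s)}{\sigma^2(t)}X(t).
\]
The process $Y$ is independent of $X(t)$, and $s\mapsto X(t-s)-X(t)$ has the law of $X$ on $[0,t]$. On $[0,x^2]$, the variable $w=\theta(u-X(t))$ has density $\varphi(x-w/x)/x\ge\Psi(x)$. Moreover,
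\[
\theta(X(t-s)-u)=\theta Y(s)-w-\theta^2d(s)(1-w/x^2).
\]
For a compact set $S\subset[0,t]$, let $Z=\sup_S\theta Y$ and $\kappa=\sup_S\theta^2d^+$. The event $\{0\le w\le x^2,\ Z>w+\kappa\}$ implies $M(t)>u\ge X(t)$. Hence
\begin{equation}\label{low}
\E\min\{(Z-\kappa)^+,x^2\}\le\frac{G(t)}{g(t)}-1\to0 .
\end{equation}

(i) Since $g(t-s)\le G(t)$, relation \eqref{comp} shows that $\theta^2\Delta_t(s)$ is also bounded below. So $\theta^2d(s)$ is bounded, and
\[
\Var(\theta Y(s))=\theta^2\sigma^2(s)-(\theta^2d(s))^2/x^2=\theta^2\sigma^2(s)-o(1).
\]
By \eqref{low} with $S=\{s\}$, this variance tends to $0$.

(ii) We have $g(t+s)\le G(t+\delta)=O(g(t))$ for $s\le\delta$. By \eqref{comp} and \eqref{zyg}, there is a constant $K>0$ with
\[
\theta^2\Delta_t(s)\le K+2\theta^2\sigma^2(s),\qquad0\le s\le\delta .
\]
If $\theta\bs(\delta)\ge\eta\in(0,1]$ along a subsequence, we can choose $s\le\delta$ with $\theta\sigma(s)=\eta$, contrary to (i). So $\theta\bs(\delta)\to0$. The chord estimate on $[t-\delta,t]$ now gives $\theta^2\Delta_t(s)\le Ks/\delta+o(1)$, uniformly in $s\le\delta$.

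Fix $j$ and take $S=[0,\delta/j]$. Then $\kappa\le K/j+o(1)$ and $\Var Z\le\theta^2\bs^2(\delta)\to0$. From $|d(s)|\le\sigma(s)\sigma(t)$ and Lemma \ref{l.basic}(i),
\[
\E Z\ge\theta m(\delta/j)-\theta\bs(\delta)\ge\theta m(\delta)-o(1).
\]
Thus \eqref{low} forces $\limsup\theta m(\delta)\le K/j$, and $j$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{th.gumbel}}\label{s.gumbel}

Let $Q(z)=\inf\{t\ge0:\bar F(t)\le e^{-z}\}$. We may assume that $T=Q(\cE)$, where $\cE$ is standard exponential and independent of $X$. Under \eqref{gumbel}, the tail $\bar F$ is rapidly varying, $a(t)=o(t)$, and
\begin{equation}\label{quant}
Q(z+y)-Q(z)=(y+o(1))\,a(Q(z))\qquad\text{as }z\to\infty
\end{equation}
for each $y\in\mathbb R$; see \cite[Chapter 1]{HF}. By Lemma \ref{l.where}(ii), $u/\sigma(T)\to\infty$ in $\pr_u$-probability. The lack of memory of $\cE$ gives
\begin{equation}\label{shift}
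\E\bigl[G(Q(\cE-K));\,\cE>K\bigr]=e^{-K}p(u),\qquad\E\,G(Q(\cE+1))\le e\,p(u).
\end{equation}

\emph{Sufficiency.} On $\{T\le b\}$, the ratio in \eqref{crit} is at least a positive multiple of $u$. So \eqref{crit} implies that $T$ and $\cE$ tend to $\infty$ in $\pr_u$-probability. Fix $K>0$, and on $\{\cE>K\}$ put $t=T$ and $\delta=T-Q(\cE-K)$. By \eqref{quant}, \eqref{crit} and subadditivity of $m$, we have $\theta m(\delta)\to0$ in $\pr_u$-probability. Hence the inequality of Lemma \ref{l.window} holds uniformly on a set of values of $\cE$ whose $\pr_u$-probability tends to $1$. Integrating it over this set against the law of $\cE$ and using \eqref{shift}, we get
\[
(1-o(1))p(u)\le(1+o(1))\pr(X(T)>u)+3e^{-K}p(u).
\]
Letting $K\to\infty$ proves \eqref{E}.

\emph{Necessity.} Assume \eqref{E}. Suppose first that $\sigma$ attains its supremum at some $t_*$. As $G$ is monotone, $\pr_u(T\ge t_*)\ge\pr(T\ge t_*)>0$. On this event $g(T)/G(T)\le g(t_*)/G(t_*)$, so $G(t_*)\sim g(t_*)$ by \eqref{equiv}. But \eqref{zyg} gives $\Delta_{t_*}(s)\le2\sigma^2(s)$. Taking $t=t_*$ and $s\le t_*$ with $\theta\sigma(s)=1$, we contradict Lemma \ref{l.lower}(i).

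So the supremum is not attained, and $T\to\infty$ in $\pr_u$-probability by Lemma \ref{l.where}(i). Put $\delta=Q(\cE+1)-T$. In $\pr_u$-probability, we then have
\[
\delta/a(T)\to1,\qquad\delta/T\to0,\qquad u/\sigma(T)\to\infty,\qquad g(T)/G(T)\to1 .
\]
By \eqref{shift}, the ratio $G(T+\delta)/G(T)$ has $\pr_u$-expectation at most $e$, so it is bounded in $\pr_u$-probability. If \eqref{crit} failed, we could therefore select levels $u\to\infty$ and values of $\cE$ along which all hypotheses of Lemma \ref{l.lower}(ii) hold, while $\theta m(a(t))\le2\theta m(\delta)$ stays away from $0$. This contradicts that lemma. \qed

\subsection{Proof of Theorem \ref{th.main}}\label{s.main}

\emph{Part (ii) and sufficiency in (i).} Take $\eta=1$ in \eqref{C} and $\ell=\lceil1/\eps\rceil$. Then $\sigma$ is non-decreasing on $[t_0,\infty)$, and there $\Delta_t(t/\ell)\ge\sigma^2(t/\ell)\ge\sigma^2(t)/\ell^2$. It is not ultimately zero, because $\sigma(s)\le\sigma(t)+\sigma(t+s)$. Hence $\sigma(t)\to\infty$, and $\sigma(t)=\bs(t)$ for large $t$. Now \eqref{C} and Lemma \ref{l.upper} give
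\begin{equation}\label{U}
G(t)\sim g(t)\qquad\text{as }t\to\infty\text{ and }u/\bs(t)\to\infty .
\end{equation}
Lemma \ref{l.where} and \eqref{equiv} yield \eqref{E} in cases (a)--(c). Rapidly varying tails fall under (b).

\emph{Part (iii).} Assume \eqref{E} and fix $K$. Since $\Cov(X(t/2),X(t))=\sigma^2(t)/2$, we have $X(t/2)=X(t)/2+Y$ with $Y$ independent of $X(t)$. For large $t$,
\[
\Var Y=\sigma^2(t/2)-\sigma^2(t)/4\ge c\sigma^2(t)
\]
with $c>0$. Let $u$ be large and $\sigma(t)>u/K$, so that $t$ is large. The event $\{-\sigma(t)\le X(t)\le0,\ Y>(K+1)\sigma(t)\}$ implies $M(t)>u\ge X(t)$. So $G(t)-g(t)\ge c_K>0$, and \eqref{E} gives $\pr(\sigma(T)>u/K)=o(\pr(X(T)>u))$. For $\lambda>1$, by \eqref{mills},
\[
\pr(X(T)>\lambda u)\le\pr(\sigma(T)>u/K)+e^{-(\lambda^2-1)K^2/2}\,\pr(X(T)>u).
\]
As $K$ is arbitrary, $X(T)$ has a rapidly varying tail. The converse is part (ii).

\emph{Necessity in (i).} Assume that \eqref{E} holds for every $T$ with a rapidly varying tail.

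\emph{Step 1: $\bs^2(t)\ge c\sqrt t$ for some $c>0$ and all large $t$.} Let $T$ be standard exponential. Theorem \ref{th.gumbel}, with $a\equiv1$, gives $u/\sigma^2(T)\to0$ in $\pr_u$-probability. Since $p(u)\ge e^{-1}\Psi(u/\bs(1))$, we also have $\pr_u(T>Cu^2)\to0$ for a large constant $C$. Hence $\bs^2(Cu^2)\ge u$ for all large $u$.

\emph{Step 2: \eqref{U} holds.} If not, there are $c>0$, $t_n\to\infty$ and $u_n$ such that $y_n=u_n/\bs(t_n)\to\infty$ and $g(t_n)\le(1-c)G(t_n)$ at level $u_n$. We construct a time that violates \eqref{E}. Set $t_0=q_0=1$ and
\[
r_n=q_{n-1}(t_n/t_{n-1})^{-n},\qquad q_n=r_n\Psi(y_n)/n .
\]
By Step 1, we can pass inductively to a subsequence, again denoted by $(t_n,u_n)$, such that
\[
t_n>2t_{n-1},\qquad y_n\ge n^2,\qquad\exp\Bigl(-\frac12\Bigl(\frac{\bs^2(t_n)}{\bs^2(t_{n-1})}-1\Bigr)\Bigr)\le\frac{r_n}n .
\]
Define $T\ge1$ by $\bar F(t)=q_{n-1}(t/t_{n-1})^{-n}$ on $[t_{n-1},t_n)$. This tail is rapidly varying. Also $\pr(T\ge t_n)=r_n$ and $\pr(T=t_n)=r_n-q_n\ge r_n/2$.

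Let $u=u_n$. Then $p(u)\ge r_n\Psi(y_n)$. By \eqref{mills}, the event $\{T\le t_{n-1}\}$ contributes at most $\Psi(u/\bs(t_{n-1}))\le r_n\Psi(y_n)/n$ to $\pr(X(T)>u)$. The event $\{T>t_n\}$ contributes at most $q_n=r_n\Psi(y_n)/n$. So \eqref{E} gives $\pr_u(t_{n-1}<T\le t_n)\to1$.

Put $\lambda=1+1/n$ and $I=(t_{n-1},t_n/\lambda)$. The density of $T$ on $(t_{n-1},t_n)$ is proportional to $t^{-n-1}$, and hence
\[
\E[G(\lambda T);\,T\in I]\le\lambda^np(u)\le e\,p(u).
\]
Suppose that $\pr_u(T\in I)$ does not tend to $0$. By this bound and \eqref{equiv}, along a subsequence we can choose $t\in I$ with $G(t)\sim g(t)$ and $G(\lambda t)=O(G(t))$. Here $x\ge y_n$, so Lemma \ref{l.lower}(ii) gives $\theta m(t/n)\to0$. This is impossible, because $\theta\sigma(t/n)\ge x/n\ge n$.

Thus $\pr_u(t_n/\lambda\le T\le t_n)\to1$. Since $\pr(T\ge t_n/\lambda)\le er_n$ and $G$ is monotone, $p(u)\le(e+o(1))r_nG(t_n)$. Therefore $\pr_u(T=t_n)\ge1/(2e)-o(1)$. On this event $g(T)/G(T)\le1-c$, contrary to \eqref{equiv}.

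\emph{Step 3: \eqref{U} implies \textup{(C)}.} If $\sigma(t)<\bs(t)$, then $g(t)/G(t)\to0$ as $u\to\infty$. So \eqref{U} forces $\sigma(t)=\bs(t)$ for all large $t$.

Suppose that $\sigma(t)/\sigma(2t)\to1$ along a sequence $t\to\infty$. Let $x\to\infty$ so slowly that $g(2t)\sim g(t)$. Then $G(2t)\sim G(t)\sim g(t)$ by \eqref{U}. Lemma \ref{l.lower}(ii), with $\delta=t$, gives $\theta m(t)\to0$, whereas $\theta\sigma(t)=x\to\infty$. Hence $\limsup_{t\to\infty}\sigma(t)/\sigma(2t)<1$. It follows that $\sigma(s)/\sigma(t)\to0$ as $t\to\infty$ and $s/t\to0$.

If (C) fails, there are $\eta>0$ and sequences with $t\to\infty$, $s/t\to0$ and $\sigma^2(s)>\eta\Delta_t(s)\ge0$. Take $u=\sigma^2(t)/\sigma(s)$. Then $x=\sigma(t)/\sigma(s)\to\infty$, $\theta\sigma(s)=1$ and $\theta^2\Delta_t(s)\le1/\eta$. In view of \eqref{U}, this contradicts Lemma \ref{l.lower}(i). \qed

\subsection{Proofs of Proposition \ref{p.C} and Corollary \ref{cor.conj}}\label{s.conj}

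\begin{proof}[Proof of Proposition \ref{p.C}]
If $\sigma^2$ is convex, then for $0<s\le\eps t$,
\begin{equation}\label{convex}
\frac{\sigma^2(s)}{\Delta_t(s)}\le\frac{\sigma^2(s)/s}{\sigma^2(t)/t}\le\frac{\sigma^2(\eps t)}{\eps\sigma^2(t)} .
\end{equation}
The right side tends to $\eps^{\alpha_\infty-1}$ as $t\to\infty$, which proves \eqref{C}.

In the second case we sum \eqref{zyg} over dyadic scales, as is customary for Zygmund classes. Let $J(r)=\int_0^r\sigma^2(y)y^{-2}\,dy$. Averaging $\sigma^2(r)\le2\sigma^2(y)+2\sigma^2(r-y)$ over $y\in[r/3,2r/3]$ gives $\sigma^2(r)/r\le6(J(2r/3)-J(r/3))$. Hence
\[
\sum_{i\ge0}\frac{\sigma^2(2^{-i}r)}{2^{-i}r}\le6J(r).
\]
By \eqref{zyg}, $|\Delta_t(2s)/(2s)-\Delta_t(s)/s|\le\sigma^2(s)/s$ for $0<2s\le t$. Given $0<s\le\eps t$, choose $k\ge0$ with $r=2^ks\in(\eps t/2,\eps t]$. Then
\[
\frac{\Delta_t(s)}s\ge\frac{\Delta_t(r)}r-6J(\eps t),\qquad\frac{\sigma^2(s)}s\le6J(\eps t).
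\]
Let $t\to\infty$ with $\eps$ fixed. Karamata's theorem gives
\[
J(\eps t)\sim\frac{\eps^{\alpha_\infty-1}}{\alpha_\infty-1}\cdot\frac{\sigma^2(t)}t .
\]
The uniform convergence theorem and $1-(1-y)^{\alpha_\infty}\ge y$ give $\Delta_t(r)/r\ge(1-o(1))\sigma^2(t)/t$, uniformly in $r\in(\eps t/2,\eps t]$. Taking $\eps$ small, we obtain \eqref{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.conj}]
For unbounded $T$, apply Proposition \ref{p.C} and Theorem \ref{th.main}(ii). Let $T$ have a finite right endpoint $t_*$. As $\sigma$ is strictly increasing, the proof of Lemma \ref{l.where}(i) shows that $\pr_u(T\ge t_*/2)\to1$. By (A3), the right side of \eqref{convex} tends to $0$ as $\eps\to0$, uniformly in $t\in[t_*/2,t_*]$. So Lemma \ref{l.upper} and \eqref{equiv} give \eqref{E}.

For the second claim, let $\pr(T=t_n)=\pi_n:=e^{-\phi(t_n)-n}$ for $n\ge1$, and put the remaining mass at $0$. Since $\phi=o(\sigma^2)$, we can let $t_n\uparrow\infty$ so fast that $\Psi(\sigma(t_n)/\sigma(t_{n-1}))\le\pi_n$. Then $\bar F\le e^{-\phi}$ and $\sum_{k>n}\pi_k\le\pi_n$. Hence
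\[
\pr(X(T)>\sigma(t_n))\le3\pi_n,\qquad\pr(X(T)>2\sigma(t_n))\ge\Psi(2)\pi_n .
\]
The tail of $X(T)$ is not rapidly varying, so \eqref{E} fails by Theorem \ref{th.main}(iii).
\end{proof}

\subsection{Proof of Corollary \ref{cor.weib}}\label{s.weib}

\begin{lemma}\label{l.rv}
Let $\sigma^2$ be regularly varying at $\infty$ with index $2H\in(0,2]$. As $t\to\infty$, we have $\bs(t)\sim\sigma(t)$ and $m(t)=O(\sigma(t))$, and $X(t\,\cdot)/\sigma(t)$ converges weakly to $B_H$ in $C[0,1]$.
\end{lemma}

\begin{proof}
The first claim is \cite[Theorem 1.5.3]{BGT}. For the second, stop the chaining of Lemma \ref{l.basic}(iv) at the level $k$ with $2^{-k}t\in[1,2)$. By Potter's bounds, the levels $i\le k$ contribute $O(\sigma(t))$. The remainder is at most the maximum of $2^k\le t$ copies of $M(2)$. Its expectation is at most $(t\,\E M(2)^q)^{1/q}$, which is $o(\sigma(t))$ for $q>1/H$.

The covariances of $X(t\,\cdot)/\sigma(t)$ converge to those of $B_H$. By Lemma \ref{l.basic}(iii), for some $C$, each $\eta>0$ and small $\eps$,
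\[
\limsup_{t\to\infty}\frac1\eps\,\pr\Bigl(\sup_{[0,\eps t]}|X|>\eta\sigma(t)\Bigr)\le\frac2\eps\,\Psi(\eta\eps^{-H}-C).
\]
This tends to $0$ with $\eps$. As the increments are stationary, tightness follows \cite[Section 7]{Bil}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.weib}]
Relation \eqref{gumbel} holds with $a(t)=(1+t)^{1-\alpha}/(\alpha\beta)$. Write $u=r^{\alpha/2}\sigma(r)$. This is a continuous function of $r$ that tends to $\infty$, so it is enough to let $r\to\infty$. For large $r$,
\[
p(u)\ge\bar F(r)\Psi(r^{\alpha/2})\ge e^{-(\beta+1)r^\alpha}.
\]
Lemmas \ref{l.basic}(iii) and \ref{l.rv} give $G(r/K)\le\Psi((1+o(1))K^{\alpha_\infty/2}r^{\alpha/2})$. For a large fixed $K$, both $G(r/K)$ and $\bar F(Kr)$ are thus $o(p(u))$. Hence $\pr_u(r/K\le T\le Kr)\to1$. On this event, by regular variation of $\sigma$ and by monotonicity and subadditivity of $m$, the ratio in \eqref{crit} lies between two positive constant multiples of $r^{\alpha/2}m(r^{1-\alpha})/\sigma(r)$. So \eqref{crit} is equivalent to \eqref{weib}.
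\end{proof}

\subsection{Proof of Theorem \ref{th.all}}\label{s.all}

Part (ii) needs one more lemma. The idea of reading the tail of a Gaussian supremum from its Laplace transform is due to Lifshits \cite{Lif}, and we need a version that is uniform in the time horizon. The shift invariance \eqref{BR} is also well known; see \cite{DY}.

\begin{lemma}\label{l.pit}
Under the assumptions of Theorem \ref{th.all}(ii), $G(t)\sim\cP(\theta,Hx^2/t)\Psi(x)$ as $\min(t,x)\to\infty$.
\end{lemma}

\begin{proof}
For large $t$ we have $\sigma(t)=\bs(t)$. Put $\Pi=\E\exp(\theta M(t)-x^2/2)$.

\emph{Step 1: $G(t)\sim\Pi\,\Psi(x)$.} By Ehrhard's theorem, $M(t)/\sigma(t)$ has the law of $h(\N)$, where $h$ is convex and non-decreasing. The function $f(z)=h(z)-z$ is convex, and it is non-negative because $M(t)\ge X(t)$.

Given $\eps>0$, Lemma \ref{l.rv} provides $k$ with $m(t/k)\le\eps\sigma(t)$ for all large $t$. Splitting $[0,t]$ into $k$ equal parts and using Lemma \ref{l.basic}(iii), we get
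\[
\pr\bigl(M(t)>(z+2\eps)\sigma(t)\bigr)\le k\Psi(z+\eps)\le\Psi(z)\qquad\text{for }z\ge z_0(\eps).
\]
So $f(z)\le2\eps$ for such $z$. Hence $f$ is non-increasing and $f(x/8)\to0$. By convexity, the Lipschitz constant of $f$ on $[x/4,\infty)$ is at most $8f(x/8)/x=o(1/x)$.

We have $G(t)=\Psi(z)$, where $z+f(z)=x$ and $z\in[x/2,x]$. Since $f(z)\to0$ and $xf(z)-xf(x)\to0$, relation \eqref{mills} gives $G(t)\sim e^{xf(x)}\Psi(x)$. On the other hand,
\[
\Pi=\E\bigl[e^{xh(\N)-x^2/2};\,\N\le x/4\bigr]+\E\bigl[e^{xf(x+\N)};\,\N>-3x/4\bigr].
\]
The first term is at most $e^{xh(x/4)-x^2/2}\to0$. In the second, $|xf(x+\N)-xf(x)|\le o(1)|\N|$. As $f\ge0$, we obtain $\Pi\sim e^{xf(x)}$.

\emph{Step 2: $\Pi\sim\cP(\theta,c)$, where $c=Hx^2/t$.} Put $W(s)=\theta X(s)-\theta^2\sigma^2(s)/2$, and write $\cP(c)$ for $\cP(\theta,c)$. The change of measure with density $e^{W(t)}$, followed by time reversal, gives
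\[
\Pi=\E\sup_{s\in[0,t]}\exp\bigl(W(s)-\theta^2\Delta_t(s)/2\bigr).
\]
Under the measure with density $e^{W(r)}$, the process $W(r+\cdot)-W(r)$ has the original law of $W$. This shows that $\cP(c)\le\sum_{k\ge0}e^{-ck}\,\E\sup_{[0,1]}e^W<\infty$, and that
\begin{equation}\label{BR}
\E\sup_{s\ge r}e^{W(s)-c(s-r)}=\cP(c),\qquad r\ge0 .
\end{equation}
For $0<c_1<c_2$ we have $e^{-c_1s}=e^{-c_2s}+(c_2-c_1)\int_0^se^{-c_1r}e^{-c_2(s-r)}\,dr$. Together with \eqref{BR}, this yields
\[
\cP(c_1)\le(c_2/c_1)\,\cP(c_2).
\]

Fix $\eps\in(0,1)$. By the assumption on $(\sigma^2)'$, there is $\kappa\in(0,1)$ such that, for large $t$,
\[
(1-\eps)cs\le\theta^2\Delta_t(s)/2\le(1+\eps)cs,\qquad0\le s\le\kappa t .
\]
For $\kappa t\le s\le t$, we have $\theta^2\Delta_t(s)/2\ge\theta^2\Delta_t(\kappa t)/2\ge(1-\eps)\kappa cs$. Splitting the suprema at $\kappa t$ and using \eqref{BR}, we get
\[
\bigl(1-e^{-\kappa ct}\bigr)\cP((1+\eps)c)\le\Pi\le\cP((1-\eps)c)+e^{-(1-\eps)\kappa^2ct}\,\cP((1-\eps)\kappa c).
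\]
Since $ct=Hx^2\to\infty$, all limit points of $\Pi/\cP(c)$ lie in $[(1+\eps)^{-1},(1-\eps)^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.all}]
For $H<1$, the law of $S_H$ has no atoms. So Lemma \ref{l.rv} gives
\begin{equation}\label{polya}
\sup_{y\ge0}\bigl|\pr(M(t)>y\sigma(t))-\Psi_H(y)\bigr|\to0\qquad\text{as }t\to\infty .
\end{equation}

(i) Let $\eps>0$. By \eqref{U}, there is $x_0$ such that $\Psi(x)\le G(t)\le(1+\eps)\Psi(x)$ for $x\ge x_0$ and large $t$. By \eqref{polya}, the same bounds hold for $\Psi_H(x)$. For $x\le x_0$ we use \eqref{polya} and $\Psi_H(x)\ge\Psi(x_0)$. It follows that $G(t)/\Psi_H(x)\to1$ as $t\to\infty$, uniformly in $u>0$. For each $b$, both $G(b)$ and $\Psi_H(u/\bs(b))$ are $o(p(u))$, by the argument of Lemma \ref{l.where}(i). Integrating over $\{T>b\}$ and letting $b\to\infty$ proves the claim.

(ii) If $x\le K(u)\le\sqrt u$, then $\sigma(t)\ge\sqrt u$, so $t\to\infty$ with $u$. By \eqref{polya}, we can let $K(u)\to\infty$ so slowly that $G(t)\sim\Psi_H(x)$ uniformly on $\{t:x\le K(u)\}$. By Lemma \ref{l.pit}, we can choose $b$ with $\cP(\theta,Hx^2/t)\Psi(x)\le2G(t)$ for $t,x\ge b$.

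For any $b'>b$, the event $\{T\le b',\ \xi>K(u)\}$ then contributes at most $2G(b')=o(p(u))$ to either side of the asserted relation. On $\{T>b',\ \xi>K(u)\}$, the ratio of the two integrands tends to $1$ uniformly as $u\to\infty$ and then $b'\to\infty$, again by Lemma \ref{l.pit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Are} Arendarczyk, M. (2016). On the asymptotics of supremum distribution for some iterated processes. arXiv:1604.06394.

\bibitem{AD} Arendarczyk, M. and D\k{e}bicki, K. (2011). Asymptotics of supremum distribution of a Gaussian process over a Weibullian time. \emph{Bernoulli} \textbf{17} 194--210.

\bibitem{Ber} Berman, S.M. (1985). An asymptotic formula for the distribution of the maximum of a Gaussian process with stationary increments. \emph{J. Appl. Probab.} \textbf{22} 454--460.

\bibitem{Bil} Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. New York: Wiley.

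\bibitem{BGT} Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge: Cambridge Univ. Press.

\bibitem{Bor} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} \textbf{30} 207--216.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford: Oxford Univ. Press.

\bibitem{DFH} D\k{e}bicki, K., Farkas, J. and Hashorva, E. (2013). Random scaling of Gumbel risks. arXiv:1312.7132.

\bibitem{DHL} D\k{e}bicki, K., Hashorva, E. and Liu, P. (2016). Uniform tail approximation of homogenous functionals of Gaussian fields. arXiv:1607.01430.

\bibitem{DZB} D\k{e}bicki, K., Zwart, A.P. and Borst, S.C. (2004). The supremum of a Gaussian process over a random interval. \emph{Statist. Probab. Lett.} \textbf{68} 221--234.

\bibitem{DY} Dieker, A.B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli} \textbf{20} 1600--1619.

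\bibitem{Ehr} Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} \textbf{53} 281--301.

\bibitem{HF} de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. New York: Springer.

\bibitem{Kwa} Kwapie\'n, S. (1994). A remark on the median and the expectation of convex functions of Gaussian vectors. In \emph{Probability in Banach Spaces, 9} 271--272. Boston: Birkh\"auser.

\bibitem{Lif} Lifshits, M.A. (1994). Tail probabilities of Gaussian suprema and Laplace transform. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{30} 163--179.

\bibitem{Tal} Talagrand, M. (1988). Small tails for the supremum of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{24} 307--315.

\bibitem{ZBD} Zwart, A.P., Borst, S.C. and D\k{e}bicki, K. (2005). Subexponential asymptotics of hybrid fluid and ruin models. \emph{Ann. Appl. Probab.} \textbf{15} 500--517.

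\end{thebibliography}
\end{document}
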